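\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\DX{\mathbb D(X)}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fg{\mathfrak g}\def\fh{\mathfrak h}
\def\fk{\mathfrak k}\def\fl{\mathfrak l}\def\fm{\mathfrak m}\def\fp{\mathfrak p}
\def\fq{\mathfrak q}\def\fs{\mathfrak s}
\def\aq{\fa_{\rm q}}\def\aqd{\fa_{{\rm q}\C}^*}
\def\aQ{\fa_{Q{\rm q}}}\def\aQd{\fa_{Q{\rm q}\C}^*}\def\saQd{{}^*\fa_{Q{\rm q}\C}^*}
\def\bk{\fb_{\rm k}}
\def\cA{\mathcal A}\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cJ{\mathcal J}
\def\cR{\mathcal R}\def\cH{\mathcal H}\def\cW{\mathcal W}
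\def\oC{{}^\circ\mathcal C}\def\QW{{}^Q\cW}
\def\ex{\operatorname{ex}}\def\Exp{\operatorname{Exp}}\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}\def\End{\operatorname{End}}\def\gr{\operatorname{gr}}

\begin{document}
\title{A pointwise vanishing theorem for eigenfunctions\\ on a reductive symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of van den Ban and Schlichtkrull, a holomorphic family of generalized
eigenfunctions on a reductive symmetric space is determined by one asymptotic
coefficient along a parabolic subgroup, provided its parameter domain is suitably
unbounded. We prove this for a single function whose parameter satisfies an explicit
non-integrality condition, and show that the coefficient can be prescribed freely. For
linear groups the condition is the best possible one that is periodic in the parameter
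and depends only on the split component. It follows that the theorem for families holds
on every connected domain, and that all such families come from partial Eisenstein integrals.
\end{abstract}

\tableofcontents

\section*{Introduction}

An identity between eigenfunctions on a reductive symmetric space $X=G/H$ can often be
checked on one term of their asymptotic expansions. The general result of this kind is
the vanishing theorem of van den Ban and Schlichtkrull, \cite{BS}, Thm.~9.10. It concerns
a family $f_\lambda$ of spherical generalized eigenfunctions on the dense open set
$X_+=KA_{\rm q}^{\rm reg}H$, with $\lambda$ in a domain $\Omega\subset\aQd$ attached to a
$\sigma$-parabolic subgroup $Q$. If the family is asymptotically global along certain
walls, and if the coefficient of $\lambda-\rho_Q$ along $Q$ vanishes on an open subset of
$\Omega$, then the family is zero. This theorem underlies the proofs of the Plancherel
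formula in \cite{BSpl} and of the Paley--Wiener theorem in \cite{BSpw}; see also the
survey \cite{B}.

The theorem requires $\Omega$ to be $Q$-distinguished, which means in particular that
$\langle{\rm Re}\,\lambda,\alpha\rangle$ is unbounded above on $\Omega$ for each root
$\alpha$ of $Q$. Indeed, its proof moves $\lambda$ until a certain function in split
rank one is square integrable, and then uses that the discrete series is countable. That
argument does not apply to a bounded domain, or to one value of $\lambda$. In this paper
we prove the theorem for one function at a time, together with a converse.

For Riemannian spaces and the spaces $G/K_\epsilon$, with $Q$ minimal and $\lambda$
generic, it is classical that a global eigenfunction is determined by its boundary values,
see \cite{K6}, \cite{OS}. For general $X$ and $Q$, the later forms of the vanishing theorem
known to us (\cite{BSpl}, Sect.~6, and \cite{B}) still concern families. Our condition on
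the parameter resembles the integrality and parity conditions of Speh and Vogan \cite{SV}.
Reflection of a principal series parameter in a non-integral root, by means of
intertwining operators, is used in \cite{KKOS} to study discrete series.

We now describe the results. Let $\Sigma$ be the root system of $\aq$ in $\fg$, with Weyl
group $W$, multiplicities $m_\alpha$ and basis $\Delta$, and let $Q$ be standard. Let $N$
be the exponent of the finite kernel of the map from the connected semisimple part of $G$
to its complexification; thus $N=1$ for linear $G$. We call $\xi\in\aqd$ {\em integral at}
an indivisible root $\alpha$ if
$$N\,\xi(\alpha^\vee)\in 2\Z+m_\alpha\Z .$$
Given $\xi$, put $\lambda=\xi|_{\aQ}$ and $S=W_Q\xi+2\Z\Sigma_Q$, where $\Sigma_Q$ is the
root system of the Levi component. We consider the $\tau$-spherical functions $f$ on $X_+$
that are finite under the Casimir operator, have exponential polynomial expansions with
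exponents in $WS-\rho-2\N\Delta$, and satisfy the globality condition of
Definition~\ref{d:space}(b). The last condition is automatic if $f$ is smooth on $X$.
The terms with exponents in $S-\rho$ form a part $c_Q(f)$ of the coefficient of
$\lambda-\rho_Q$ along $Q$. It vanishes if that coefficient does, and for generic
$\lambda$ it is the whole coefficient.

\medbreak\noindent
{\bf The pointwise vanishing theorem.} {\sl Assume that $\xi$ is not integral at any
indivisible root outside $\Sigma_Q$. Then $c_Q(f)=0$ implies $f=0$. Moreover, $c_Q$ is a
bijection onto the space of Casimir finite spherical functions with exponents in
$S-\rho+\rho_Q$ on the corresponding open subsets of the symmetric spaces of the Levi
component. The function $f$ extends smoothly to $X$ if and only if $c_Q(f)$ extends smoothly.}
\medbreak

This is Theorem~\ref{t:main}. Its hypothesis does not involve $\tau$, and no
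infinitesimal character is prescribed. In Theorem~\ref{t:fam} we deduce that \cite{BS},
Thm.~9.10, holds for every connected $\Omega$, and with the Casimir operator in place of
the full algebra $\DX$. We also show there that each family is a finite combination, with
holomorphic coefficients, of Laurent functionals of partial Eisenstein integrals.

For linear $G$ the hypothesis is exact in the following sense (Theorem~\ref{t:sharp}).
If it fails, then injectivity fails at some point of $\xi+2\Z\Sigma$, for $Q$ or its
opposite. This happens on every such space $X$, and already for smooth $K$-invariant
functions. We do not determine which individual integral points are exceptional for a given
$\tau$, and we make no claim of necessity for non-linear groups.

As in \cite{BS}, Lemma 9.13, vanishing is passed along a chain of simple reflections, each
step being a problem in split rank one. We solve that problem in Section~\ref{s:rank1} by
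continuing the radial Casimir equation to the complex plane. Its half-turn monodromies
satisfy the quadratic relations of an affine Hecke algebra, for every $\tau$. The model for
this is the monodromy of the scalar hypergeometric system of Heckman and Opdam,
see \cite{HO} and \cite{Op}, Sect.~6. The resulting symmetry of exponents is stated in
Section~\ref{s:refl}. In Section~\ref{s:poles} we show that the singular hyperplanes of the
partial Eisenstein integrals, known to be real (\cite{BSpw}, Lemma 2.1), are integral.
This allows us to use the induction of relations of \cite{BS} at a fixed parameter. It can be
applied to arbitrary functions because of the representation results of Section~\ref{s:rep}.

\section{Notation and preliminaries}\label{s:not}

We use the notation of \cite{BS}; numbers refer to its arXiv version. Thus $G$ is of
Harish-Chandra's class, $H$ is open in the fixed group of an involution $\sigma$, and
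$K$ is the fixed group of a Cartan involution $\theta$ commuting with $\sigma$. The space
$\aq$ is maximal abelian in $\fp\cap\fq$, with centralizer $K_M$ in $K$, and $\cW$ is a set
of representatives for $W/W_{K\cap H}$. We fix a finite dimensional unitary representation
$(\tau,V_\tau)$ of $K$ and a minimal $\sigma$-parabolic subgroup $P_0$, which determines
$\Delta$ and $\rho$. The set of indivisible roots is denoted by $\Sigma_0$.

For a standard $Q$ we have $\aqd=\saQd\oplus\aQd$. The roots in the nilpotent radical form
$\Sigma(Q)$, and $\Delta_r(Q)$ consists of the non-zero restrictions of simple roots to $\aQ$.
The set $W^Q$ consists of the shortest representatives for $W/W_Q$. The symmetric spaces of
the Levi component are $X_{1Q,v}\simeq X_{Q,v}\times A_{Q\rm q}$, with $v$ in a set $\QW$ of
representatives for $W_Q\backslash W/W_{K\cap H}$. For $\alpha\in\Delta$, the standard
parabolic subgroup with $\sigma$-split component $\ker\alpha$ is $P_\alpha$.

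Let $G_1$ be the analytic subgroup with Lie algebra $[\fg,\fg]$ and
$\iota:G_1\to G_{1\C}$ its universal complexification. The kernel of $\iota$ is finite and
central; let $N$ be its exponent.

\begin{defi}
A point $\xi\in\aqd$ is integral at $\alpha\in\Sigma_0$ if
$N\xi(\alpha^\vee)\in2\Z+m_\alpha\Z$. A hyperplane $\xi(\alpha^\vee)=c$ is called integral
if its points are integral at $\alpha$. A {\em class} is a coset of $2\Z\Sigma$ in $\aqd$.
\end{defi}

Integrality depends only on the class of $\xi$, and is preserved by
$(\xi,\alpha)\mapsto(s\xi,s\alpha)$. We shall use the following fact (\cite{Hum}, Thm.~3.4,
applied to $\nu/2$ and the indivisible roots).

\begin{enumerate}
\item[(R)] For a root system $R$ and a complex weight $\nu$, the group of Weyl group
elements $w$ with $w\nu-\nu\in2\Z R$ is generated by the reflections in the indivisible
roots $\beta$ with $\nu(\beta^\vee)\in2\Z$.
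\end{enumerate}

Let $\omega\in\DX$ be the Casimir operator of a $\sigma$- and $\theta$-invariant
$G$-invariant form that is positive on $\fp$ and negative on $\fk$. Lengths refer to the
associated inner product. Let $\fg_\alpha^\pm$ be the eigenspaces of $\sigma\theta$ in
$\fg_\alpha$, of dimensions $m_\alpha^\pm$. Put
$$\fk_\alpha^\pm=(1+\theta)\fg_\alpha^\pm,\qquad \fk_0^+=\fk_M\cap\fh,\qquad\fk_0^-=\fk_M\cap\fq,$$
and let $\omega_\alpha^\pm$ be the sum of $\tau(Z)^2$ over an orthonormal basis of
$\fk_\alpha^\pm$; likewise for $\alpha=0$. A unit vector in $\fk_\alpha^+$, $\fk_\alpha^-$
or $\fk_0^-$ induces along $A_{\rm q}$ a tangent vector of square length $\sinh^2\alpha$,
$-\cosh^2\alpha$ or $-1$. This gives the familiar radial part of $\omega$ on spherical
functions (cf.~\cite{BSexp}):
\begin{equation}\label{e:rad}
\nabla^2+\sum_{\alpha>0}(m_\alpha^+\coth\alpha+m_\alpha^-\tanh\alpha)\,\partial_\alpha
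+\sum_{\alpha>0}\Big(\frac{\omega_\alpha^+}{\sinh^2\alpha}-\frac{\omega_\alpha^-}{\cosh^2\alpha}\Big)-\omega_0^- .
\end{equation}
Here $\nabla^2$ is the Laplacian of $\aq$ and $\partial_\alpha$ the derivative along the
vector dual to $\alpha$. For $a\mapsto f(av)$ one uses $vHv^{-1}$ in place of $H$.

We denote by $\cA(X_+:\tau)$ the space of $\omega$-finite elements of
$C^{\rm ep}(X_+:\tau)$, the space of spherical functions with neatly convergent exponential
polynomial expansions. It contains all $\DX$-finite spherical functions on $X_+$
(\cite{BS}, Lemma 5.3). Its elements that extend smoothly to $X$ form $\cA(X:\tau)$; by
elliptic regularity they are real analytic on $X$. We put
$$\ex(f)=\rho+\bigcup_{v\in\cW}\Exp(P_0,v\,|\,f),$$
and use the same notation on other symmetric spaces, each with its own $\rho$. If $C$ is a
union of classes, $f_C$ denotes the sum of the terms of $f$ with exponents in $C-\rho$. The
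coefficients of \eqref{e:rad} are power series in the $a^{-2\alpha}$, $\alpha\in\Delta$.
Hence $f\mapsto f_C$ commutes with $\omega$ and preserves $\cA(X_+:\tau)$. We say that $f$
is {\em global along} $P$ if, for all $v$, all coefficients of its expansion along $(P,v)$
extend smoothly to $X_{P,v}$.

A Laurent functional at $\xi$ is a linear form on the meromorphic germs at $\xi$ with poles
on root hyperplanes, of the following kind. For each product $\pi$ of factors
$(\,\cdot\,-\xi)(\alpha^\vee)$, it is given on $\pi^{-1}\cO_\xi$ by
$\phi\mapsto u(\pi\phi)(\xi)$, with $u$ a constant coefficient differential operator. For
any one $\pi$ the operator $u$ may be prescribed (\cite{BS}, Lemma 10.5). A general Laurent
functional is a finite sum of such forms. When applied to Eisenstein integrals, Laurent
functionals are understood to have coefficients in
$\oC\simeq\bigoplus_{v\in\cW}V_\tau^{K_M\cap vHv^{-1}}$.

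The following results of \cite{BS} will be needed.

\begin{enumerate}
\item[(F1)] (Thms.~3.4, 3.5, Lemma 5.7.) The expansion along a standard $P$ is obtained by
grouping the terms of the expansions along $P_0$ according to the restriction of the
exponent to $\fa_{P\rm q}$. A leading term along $(P,v)$ of a $\DX$-finite function is
$\mathbb D(X_{1P,v})$-finite.

\item[(F2)] (Sects.~13, 14.) The normalized Eisenstein integral $E^\circ(\xi)$, which is
smooth on $X$, equals $\sum_{s\in W}E_{+,s}(\xi)$ on $X_+$, where
$E_{+,s}(\xi)=E_+(s\xi)C^\circ(s:\xi)$, $E_{+,1}=E_+$ and
$$E_+(\xi:av)\psi=a^{\xi-\rho}\sum_{\mu\in\N\Delta}a^{-\mu}\Gamma_{v,\mu}(\xi)\psi_v,\qquad\Gamma_{v,0}=I .$$
All these functions are meromorphic in $\xi$, with poles on a locally finite union of root
hyperplanes. Laurent functionals may be applied term by term to their expansions along any
$P$. There is a finite decomposition $\oC=\bigoplus_\Lambda\oC[\Lambda]$ such that $D\in\DX$
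acts on $E_{+,s}(\xi)\psi$, $\psi\in\oC[\Lambda]$, by $\gamma(D:\Lambda+\xi)$. Here $\gamma$ is
the Harish-Chandra isomorphism for a Cartan subspace $\fb=\bk\oplus\aq$ of $\fq$.

\item[(F3)] (Lemma 14.5, Prop.~13.8.) For $P$ standard and $s\in W$, the coefficients of
$\sum_{t\in W_P}E_{+,ts}$ along $(P,v)$ are meromorphic, with the same poles, as
$C^\infty(X_{P,v})$-valued functions. Hence $\cL[\sum_{t\in W_P}E_{+,ts}]$ is global along
$P$ for every Laurent functional $\cL$.

\item[(F4)] (Prop.~15.3.) For $t\in W_Q$ let $E^Q_{+,t}(\xi)$ be the tuple of partial
Eisenstein integrals $E_{+,t}(X_{1Q,v}:\xi)\circ{\rm pr}_{Q,v}$, $v\in\QW$, and put
$E^Q_+=E^Q_{+,1}$. The maps ${\rm pr}_{Q,v}$ identify $\oC$ with the direct sum of its
analogues for the spaces $X_{1Q,v}$. The top term of $E_+(\xi)$ along $Q$ is
$a^{-\rho_Q}E^Q_+(\xi)$, and $E^Q_{+,t}(\xi+\nu)=a^\nu E^Q_{+,t}(\xi)$ for $\nu\in\aQd$.

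\item[(F5)] (Induction of relations, Thm.~16.1.) Let $\cL_t$, $t\in W_Q$, be
$\Sigma_Q$-Laurent functionals on $\saQd$ with $\sum_t\cL_t[E^Q_{+,t}]=0$. Then
$\sum_t\cL_t[E_{+,st}(\,\cdot+\nu)]=0$ for each $s\in W^Q$, meromorphically in $\nu\in\aQd$.
\end{enumerate}

For generic $\xi$, a series $a^{\xi-\rho}\sum_\mu a^{-\mu}c_\mu$ that is an eigenfunction of
\eqref{e:rad} for the eigenvalue $\gamma(\omega:\Lambda+\xi)$ is determined recursively by
$c_0$. In particular $\Gamma_{v,\mu}=0$ unless $\mu\in2\N\Delta$. Therefore
\begin{equation}\label{e:ex}
\ex(\cL[E_{+,s}])\subset s({\rm supp}\,\cL)-2\N\Delta .
\end{equation}
If $\cL$ is supported at $\xi$ and has coefficients in $\oC[\Lambda]$, then by the Leibniz rule
$\cL[E_{+,s}]$ is annihilated by a power of $\ker\gamma(\,\cdot:\Lambda+\xi)$.

\section{Representation by Laurent functionals}\label{s:rep}

In this section we show that every function in $\cA(X_+:\tau)$ comes from $E_+$, and that
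every function in $\cA(X:\tau)$ comes from $E^\circ$.

\begin{lemma}\label{l:plus}
Let $f\in\cA(X_+:\tau)$. Then $f=\cL[E_+]$ for a Laurent functional $\cL$ supported in
$\Xi=\ex(f)-2\N\Delta$. In particular, $f$ is $\DX$-finite.
\end{lemma}

\begin{proof}
The generalized eigencomponents of $f$ are obtained by applying polynomials in $\omega$. It
therefore suffices to treat a function $g\ne0$ with $\ex(g)\subset\Xi$ that is annihilated
by a power of $\omega-z$. Since $\gamma(\omega:\Lambda+\xi)-\langle\xi,\xi\rangle$ does not
depend on $\xi$, the set $\Xi_z$ of $\xi\in\Xi$ with $\gamma(\omega:\Lambda+\xi)=z$ for some
$\Lambda$ is finite.

Let $\xi$ be maximal in $\ex(g)$ for the order defined by $2\N\Delta$. The coefficients of
$a^{\xi-\rho}$, for $v\in\cW$, form a $\oC$-valued polynomial $q$. By \eqref{e:rad}, $\omega$
acts on its $\oC[\Lambda]$-component as $\gamma(\omega:\Lambda+\xi)$ plus a nilpotent operator.
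So only those $\Lambda$ occur for which this number is $z$, and $\xi\in\Xi_z$. Take a Laurent
functional $\cL$ at $\xi$, with coefficients in the sum of these $\oC[\Lambda]$, that is given
by $q(\partial)$ on holomorphic germs. Then $g-\cL[E_+]$ is a function of the same kind as $g$,
for which the finite set $\Xi_z\cap(\ex(g)-2\N\Delta)$ is strictly smaller. We conclude by induction.
\end{proof}

The next result is close to a theorem of Souaifi \cite{Sou}, which expresses $\DX$-finite
functions by derivatives of Eisenstein integrals. We give a direct proof of the form we need.

\begin{prop}\label{p:smooth}
Every $f\in\cA(X:\tau)$ equals $\cL[E^\circ]$ for some Laurent functional $\cL$.
\end{prop}

\begin{proof}
Since $X\simeq K\times_{K\cap H}(\fp\cap\fq)$, an analytic spherical function is determined by
its jets at the origin. Let $\cJ$ be the space of linear forms on $C^\infty(X:\tau)$ that depend
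on a finite jet at the origin. It is a $\DX$-module, filtered by order, with
$\gr\cJ=(S(\fp\cap\fq)\otimes V_\tau^*)^{K\cap H}$. An operator acts on $\gr\cJ$ as multiplication
by the restriction of its principal symbol to $\fp\cap\fq$. Restriction to $\aq$ embeds $\gr\cJ$ in
\begin{equation}\label{e:gr}
\big(S(\aq)\otimes(V_\tau^*)^{K_M\cap H}\big)^{W_{K\cap H}} .
\end{equation}
Let $r=\dim\aq$. By Noether normalization there are $D_1,\dots,D_r\in\DX$ such that the
$\gamma(D_i)$ are homogeneous and have $0$ as their only common zero in $\aqd$. Let $d$ be the
product of their degrees, and put $\cR=\C[D_1,\dots,D_r]$. The $\gr\cR$-module \eqref{e:gr} is
finitely generated and torsion free, of rank
$$\ell=d\dim V_\tau^{K_M\cap H}/|W_{K\cap H}|=d\dim\oC/|W| .$$
Hence $\cJ$ is a finitely generated torsion free $\cR$-module of rank at most $\ell$.

Each map $p_\Lambda:\xi\mapsto(\gamma(D_i:\Lambda+\xi))_i$ from $\aqd$ to $\C^r$ is finite of degree
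$d$. For almost all $z\in\C^r$ the fibers $p_\Lambda^{-1}(z)$ consist of $d$ points, which have
trivial stabilizer in $W$ and at whose $W$-conjugates all functions in (F2) are regular. Let
$\oC_\xi$ be the sum of the $\oC[\Lambda]$ with $p_\Lambda(\xi)=z$; then
$\sum_\xi\dim\oC_\xi=d\dim\oC$. In each $W$-orbit select a point $\xi$ with $\dim\oC_\xi$ maximal.
Inspection of a maximal exponent shows that the sum of the maps $E^\circ(\xi)$ is injective on
the direct sum of the selected $\oC_\xi$. This gives at least $\ell$ independent functions. With
$\fm_z\subset\cR$ the maximal ideal of $z$, we conclude that for almost all $z$ the Eisenstein
integrals annihilated by $\fm_z$ span the dual of $\cJ/\fm_z\cJ$.

By Lemma~\ref{l:plus} we may assume that $\fm_z^kf=0$, where now $z$ is arbitrary. Let $\cO$ be the
ring of holomorphic germs at $z$. Sending $u\in\cJ$ to the germs of $u(E^\circ(\cdot))$ defines
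an $\cO$-linear map
$$\Psi:\ \cJ\otimes_\cR\cO\longrightarrow\cJ':=\bigoplus_{p_\Lambda(\xi)=z}\pi_\xi^{-1}\cO_\xi\otimes\oC[\Lambda]^* .$$
Here $\pi_\xi$ clears the poles of $E^\circ$ at $\xi$, and $\cO$ acts through $p_\Lambda$, so that $\cJ'$
is finitely generated. If $\sum u_i\otimes h_i\in\ker\Psi$, then by the previous paragraph
$\sum h_i(z')u_i\in\fm_{z'}\cJ$ for almost all $z'$ near $z$. Embedding $\cJ$ in a free module,
and using that $\cO$ is flat over $\cR$, we see that $\sum u_i\otimes h_i=0$. Thus $\Psi$ is injective.

By the Artin--Rees lemma, $\Psi^{-1}(\fm_z^l\cJ')\subset\fm_z^k(\cJ\otimes_\cR\cO)$ for some $l$.
The linear form that $f$ defines on $\cJ/\fm_z^k\cJ$ is therefore the composition of $\Psi$ with a
linear form on $\cJ'/\fm_z^l\cJ'$. The latter depends on finite jets, so it is the restriction of a
Laurent functional $\cL$. Now $f$ and $\cL[E^\circ]$ have the same jets at the origin.
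\end{proof}

\begin{cor}\label{c:glob}
Let $f\in\cA(X:\tau)$, let $P$ be standard and let $C$ be a $W_P$-stable union of classes. Then
$f_C$ is global along $P$.
\end{cor}

\begin{proof}
We may assume $f=\cL[E^\circ]$ with $\cL$ supported at one point $\xi$. By \eqref{e:ex}, $f_C$ is
the sum of the $\cL[E_{+,s}]$ with $s\xi\in C$. Apply (F3).
\end{proof}

\section{Monodromy in split rank one}\label{s:rank1}

Fix $\alpha\in\Sigma_0$. Let $M_\alpha A_\alpha$ be the Langlands decomposition of the centralizer of
$\ker\alpha$, and put $X_\alpha=M_\alpha/M_\alpha\cap H$ and
$\rho_\alpha=(\frac12m_\alpha+m_{2\alpha})\alpha$. The purpose of this section is to prove the
following result. Like everything below, it also applies to $vHv^{-1}$ in place of $H$.

\begin{prop}\label{p:rank1}
Let $\varphi\in\cA(X_\alpha:\tau)$. Assume that no element of $\ex(\varphi)$ is integral at $\alpha$,
and that $\xi+\xi'\notin2\Z\alpha$ for all $\xi,\xi'\in\ex(\varphi)$. Then $\varphi=0$.
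\end{prop}

We first describe the geometry behind two consecutive singular points of the radial equation. Put
$h=\alpha^\vee/2$, rescale the inner product so that $|h|=1$, and write $j$ for $j\alpha$ in
subscripts. Let $p=1$ if $m_2^-=0$ and $p=2$ otherwise. Put
$$t_0=0,\qquad t_1=\pi i/2p .$$
Let $\ell\in\{0,1\}$. We call a pair $(j,\varepsilon)$, with $j\in\{1,2\}$ and $\varepsilon=\pm$,
{\em active} at $t_\ell$ if $\varepsilon e^{2jt_\ell}=1$. The fixed algebra of the automorphism
$g=e^{2t_\ell\ad h}\sigma\theta$ of $\fm_{\alpha\C}$ is the complexification of $\fl\oplus\fs$, where
$$\fl=\fk_0^+\oplus\bigoplus_{\rm active}\fk_j^\varepsilon,\qquad
\fs=\R h\oplus\bigoplus_{\rm active}(1-\theta)\fg_j^\varepsilon .$$
Put $d_\ell=\dim\fs-1$, and let $L\subset K$ be the analytic subgroup with Lie algebra $\fl$.

A unit vector $Z\in\fk_j^\varepsilon$ lies with $h$ in a copy of $\mathfrak{sl}_2$, in whose
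complexification it is conjugate to $ih$. The group $\exp(sZ/j)$ moves $h$ along a great circle at
unit speed. If $d_\ell\ge1$, it follows that $L$ is transitive on the unit sphere of $\fs$, with
isotropy algebra $\fk_0^+$ at $h$. If $d_\ell\ge2$, the sphere is simply connected and the isotropy
group is connected.

By a {\em lift} we mean an element $y\in G_1$ with $\iota(y)=\exp(\pi i\alpha^\vee)$. For example,
$\exp(2\pi Z)$ is a lift, for $Z$ as above. All lifts belong to $K_M$.

\begin{lemma}\label{l:lift}
Let $\zeta$ be $1$, or an eigenvalue of $\tau(y)$, for a lift $y$, whose eigenspace is not orthogonal
to $V_\tau^{K_M\cap H}$. If $e^{\pi i(\xi(\alpha^\vee)-m_\alpha)}=\zeta^{\pm1}$, then $\xi$ is
integral at $\alpha$.
\end{lemma}

\begin{proof}
Since $\iota(y)^2=e$ we have $\zeta^{2N}=1$, which suffices if $m_\alpha$ is odd. Let $m_\alpha$ be
even. We need $\zeta^N=1$, and this follows if $y^N\in H$. As $y^N$ is the same for all lifts, it is
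enough to find one lift in $H$. If $2\alpha\in\Sigma$, then $e$ is a lift. If $m_1^+>0$, take
$\exp(2\pi Z)$ with $Z\in\fk_1^+$. In the remaining case $d_1=m_\alpha\ge2$. Then $\exp(2\pi Z)$, with
$Z\in\fk_1^-$, lies in the isotropy group of $h$, which is connected with Lie algebra $\fk_0^+\subset\fh$.
\end{proof}

Put $n_\ell=e$ if $d_\ell=0$. Otherwise put $n_\ell=\exp(\pi Z_\ell/j)$, with $Z_\ell$ a unit vector
in some $\fk_j^\varepsilon$ active at $t_\ell$; then $n_\ell$ reverses $h$. If $p=2$, then $\Ad(n_1)$
commutes with $g$ and hence maps $\fg_\alpha^+$ onto $\fg_{-\alpha}^-$. In this case
$m_1^+=m_1^->0$, and we choose $Z_0\in\fk_1^+$. If $p=1$ and $m_2^+>0$, we choose $Z_0=Z_1\in\fk_2^+$.
With these choices $n_0^2$ belongs to $K_M\cap H$ and fixes $Z_0$ and $Z_1$, since
$\Ad(\exp2\pi Z)$ is trivial on $\fm_\alpha$.

Let $V$ be the space of vectors in $V_\tau$ annihilated by $\fk_0^+$ and fixed by $n_0^2$. It contains
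$V_\tau^{K_M\cap H}$ and is stable under the $\omega_j^\varepsilon$ and under $r_\ell:=\tau(n_\ell)$.
On $V$-valued functions of $t$, where $a=\exp th$, the operator \eqref{e:rad} for $X_\alpha$ becomes
$$\Pi=\partial_t^2+p(d_0\coth pt+d_1\tanh pt)\,\partial_t+U(t),\qquad
U(t)=\sum_{(j,\varepsilon)\ne(0,+)}\frac{2\,\omega_j^\varepsilon}{\varepsilon\cosh2jt-1},$$
with $j\in\{0,1,2\}$. Note that $p(d_0+d_1)=2\rho_\alpha(h)$, that $U$ is even and $\pi i$-periodic, and
that all singularities lie in $\Z t_1$.

\begin{lemma}\label{l:local}
Assume $d=d_\ell\ge1$. There is a self-adjoint ${\bf k}\in\End(V)$ such that $r_\ell=e^{\pi i\bf k}$ and
$$U(t_\ell+u)=-{\bf k}({\bf k}+d-1)u^{-2}+B(u),\qquad B(u)=\sum_{m\ge0}B_mu^m,$$
where $B_m$ maps each eigenspace $V_k$ of $\bf k$ into $V_{k-m}+V_{k-m+2}+\dots+V_{k+m}$. If $d\ge2$,
the eigenvalues of $\bf k$ are non-negative integers.
\end{lemma}

\begin{proof}
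Put $A=-\sum_{\rm active}j^{-2}\omega_j^\varepsilon$. We first show that $U(t_\ell+u)+Au^{-2}$ is the
value at $uh$ of an $L$-equivariant analytic map from a neighborhood of $0$ in $\fs$ to $\End(V_\tau)$.
For $x\in\fs$ put $g_x=e^{2\ad x}g$. Then $\theta g_x\theta=g_x^{-1}$, so that
$R(x)=\frac14(g_x+g_x^{-1}-2)$ preserves $(\fk\cap\fm_\alpha)_\C$. It equals $\sinh^2(\ad x)$ on $\fl_\C$,
and for small $x$ it is invertible on the orthocomplement of $\fl_\C$. Let $R'(x)$ be $R(x)^{-1}$ on
that orthocomplement, and on $\fl_\C$ let it be the function $\sinh^{-2}s-s^{-2}$ evaluated at $s=\ad x$.
With $Z$ running over an orthonormal basis of $\fk\cap\fm_\alpha$, the map
$$\widetilde B(x)=\sum_Z\tau(R'(x)Z)\,\tau(Z)$$
is analytic and $L$-equivariant. Since $R(uh)$ acts on $\fk_j^\varepsilon$ by
$\frac12(\varepsilon\cosh2j(t_\ell+u)-1)$, we have $\widetilde B(uh)=U(t_\ell+u)+Au^{-2}$ on $V$. Thus $B_m$
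is the value at $h$ of an equivariant homogeneous polynomial $\widetilde B_m$ of degree $m$.

Let $d\ge2$. Each $v\in V$ defines a function $F_v(\Ad(l)h)=\tau(l)v$ on the unit sphere, whose Laplacian
is $-F_{Av}$. Hence $V$ is the sum of the eigenspaces $V_k$ of $A$ for $k(k+d-1)$, $k\in\N$, and $F_v$ is a
spherical harmonic of degree $k$ for $v\in V_k$. In particular $r_\ell v=F_v(-h)=(-1)^kv$. The assertion
on $B_m$ follows from $F_{B_mv}=\widetilde B_mF_v$, since multiplication by a linear function changes
the degree of a spherical harmonic by $\pm1$.

Let $d=1$. Then $Z_\ell$ commutes with $\fk_0^+$, and we take ${\bf k}=-i\tau(Z_\ell/j)|_V$. The assertion
on $B_m$ holds because a homogeneous polynomial of degree $m$ has only the frequencies $-m,-m+2,\dots,m$
on the circle.
\end{proof}

It follows that $r_\ell U(2t_\ell-t)r_\ell^{-1}=U(t)$, so that $\Pi$ is invariant under
$\psi(t)\mapsto r_\ell\psi(2t_\ell-t)$. This is also true if $d_\ell=0$, for then $2t_\ell\in\{0,\pi i\}$;
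in that case $\Pi$ is regular at $t_\ell$.

\begin{lemma}\label{l:central}
On $V$ the operators $\chi=r_1^2$ and $\kappa=(r_1r_0)^p$ commute with $r_0$, $r_1$ and all $U(t)$.
Moreover, $\kappa^2=\chi^p$.
\end{lemma}

\begin{proof}
The commutant of the $U(t)$ is normalized by $r_1$. It contains $r_0$ and $\chi$, and also $r_1$ if $p=1$.
We claim that $r_0$ is central in it. We may assume $d_0\ge1$. Since $r_0^2=1$, the eigenvalues $k$ at $t_0$
are integers, and $k(k+d_0-1)$ determines $|k|$. So $r_0$ is a polynomial in the coefficient of $t^{-2}$
in $U$, which proves the claim. For $p=1$ the lemma follows at once. For $p=2$ we see that $\chi$, $r_0$ and
$r_0'=r_1r_0r_1^{-1}$ commute with each other, and $\kappa=r_0'\chi r_0$. Thus $\kappa^2=\chi^2$, and
$\kappa$ commutes with $U(t)$, with $r_0$ and with $r_1r_0$.
\end{proof}

Let $\mathcal D$ be the union of the two open half planes $\pm{\rm Re}\,t>0$ and the open segment from $t_0$
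to $t_1$. It is simply connected and contains no singularity of $\Pi$. Fix $z\in\C$ and let $\mathcal S$ be
the space of solutions $\mathcal D\to V$ of $\Pi\psi=z\psi$. We define invertible operators $T_0,T_1$ on
$\mathcal S$ by
$$T_\ell\psi(t)=r_\ell\,\psi(2t_\ell-t)\qquad({\rm Re}\,t>0).$$

\begin{lemma}\label{l:hecke}
We have $(T_\ell-1)(T_\ell-(-1)^{d_\ell-1}r_\ell^2)=0$.
\end{lemma}

\begin{proof}
If $d=d_\ell$ is zero, then $T_\ell^2=1$. Let $d\ge1$, and restrict to an eigenspace of $r_\ell^2$. In the
coordinate $u=t-t_\ell$, the operator $T_\ell$ is continuation along a half turn $u\mapsto e^{\pm\pi i}u$,
followed by $r_\ell$. To avoid resonances, we replace the term ${\bf k}({\bf k}+d-1)$ in Lemma~\ref{l:local}
by $({\bf k}+\delta)({\bf k}+\delta+d-1)$. The new equation near $u=0$ has the same symmetry. Its half turn
operator $T(\delta)$, acting on Cauchy data at a base point, is continuous in $\delta$.

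Let $\delta\notin\R$, and let $J$ be ${\bf k}+\delta$ or $1-d-{\bf k}-\delta$. The coefficient of $\partial_u$
in $\Pi$ is $d/u+b(u)$, with $b$ holomorphic and odd. Substitution of $\psi=u^Jw$ gives
$$w''+\frac{2J+d}u\,w'+b(u)\Big(w'+\frac Juw\Big)+\big(u^{-J}B(u)u^J-z\big)w=0 .$$
By Lemma~\ref{l:local}, $u^{-J}B(u)u^J$ is holomorphic and even. The operators $m(m-1+2J+d)$, $m\ge1$, are
invertible. Hence each value $w(0)$ determines an even power series solution, which converges because the
singularity is regular. On these solutions $T(\delta)$ is the scalar $e^{\pi i({\bf k}\pm J)}$. The two
choices of $J$ give scalars of different modulus, and each gives half the dimension of the solution space. So
$T(\delta)$ satisfies the quadratic equation with these two roots.

As $\delta\to0$, the roots tend to $r_\ell^2$ and $(-1)^{d-1}$ for the upper sign, and to $1$ and
$(-1)^{d-1}r_\ell^2$ for the lower sign. These pairs agree, since $d=1$ or $r_\ell^2=1$.
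\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rank1}]
Assume $\varphi\neq0$. After applying a polynomial in the Casimir operator, which preserves the hypotheses,
we may assume that $\varphi$ is an eigenfunction. The function $t\mapsto\varphi(\exp th)$ is non-zero and
analytic on all of $\R$, so it extends to an element of $\mathcal S$. Let $\psi$ be a non-zero component of it
in a joint eigenspace of $\chi$ and $\kappa$. We restrict to that eigenspace and treat $\chi,\kappa$ as scalars.

Put $T=T_1$ and $T'=T_0^{-1}$. By Lemma~\ref{l:hecke} they satisfy the relations of Lemma~\ref{l:app} in the
appendix, with $a=(-1)^{d_1-1}\chi$ and $b=(-1)^{d_0-1}$. For $\phi\in\mathcal S$ we have
$T'\phi(t)=r_0\phi(-t)$ on the left half plane. Therefore
$$(TT')^p\phi(t)=\kappa\,\phi(t-\pi i)\quad({\rm Re}\,t>0),\qquad
(T'T)^p\phi(t)=\kappa\,\phi(t+\pi i)\quad({\rm Re}\,t<0).$$
On ${\rm Re}\,t>0$, both $\psi(t)$ and $\psi(-t)$ are given by convergent exponential polynomial series with
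exponents $(\xi-\rho_\alpha)(h)$, $\xi\in\ex(\varphi)$. Hence, for $TT'$ as well as for $T'T$, the vector $\psi$
is a sum of generalized eigenvectors with eigenvalues in
$$\Theta=\{c\mid c^p=\kappa\,e^{-\pi i(\xi-\rho_\alpha)(h)}\text{ for some }\xi\in\ex(\varphi)\}.$$
By Lemma~\ref{l:app} there are two possibilities.

The first is that $cc'=ab$ with $c,c'\in\Theta$. Since $(ab)^p=e^{2\pi i\rho_\alpha(h)}\kappa^2$, this gives
$(\xi+\xi')(h)\in2\Z$, contrary to hypothesis.

The second is that some $c\in\Theta$ lies in $\{1,a,b,ab\}$. Then
$c^{2p}=\chi^pe^{-\pi i(\xi(\alpha^\vee)-m_\alpha)}$ equals $1$ or $\chi^{2p}$, so
$e^{\pi i(\xi(\alpha^\vee)-m_\alpha)}=\chi^{\pm p}$. If $n_1=e$ or $n_1=n_0$, then $\chi=1$. Otherwise
$n_1^{2p}=\exp(2\pi Z_1)$ is a lift, and it has the eigenvalue $\chi^p$ on a non-zero component of a
$K_M\cap H$-fixed vector $\varphi(\exp th)$. By Lemma~\ref{l:lift}, $\xi$ is integral at $\alpha$, which is again
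a contradiction.
\end{proof}

\section{Reflection of exponents}\label{s:refl}

We now return to the space $X$.

\begin{prop}\label{p:refl}
Let $\alpha\in\Delta$, and let $C$ be a union of classes that is disjoint from $s_\alpha C$ and contains no
point integral at $\alpha$. Let $f\in\cA(X_+:\tau)$ be such that $f_{C\cup s_\alpha C}$ is global along
$P_\alpha$. Then $f_C=0$ if and only if $f_{s_\alpha C}=0$.
\end{prop}

\begin{proof}
By symmetry it suffices to exclude that $f_{s_\alpha C}=0\ne f_C$. In that case $f_C$ is global along
$P_\alpha$, and it is $\DX$-finite by Lemma~\ref{l:plus}. Take a leading exponent of $f_C$ along some
$(P_\alpha,v)$. By (F1), a suitable value of its polynomial coefficient is a non-zero element $\varphi$ of
$\cA(X_{P_\alpha,v}:\tau)$. Moreover, there is an $\eta$ orthogonal to $\alpha$ with $\eta+\ex(\varphi)\subset C$.
If $\xi,\xi'\in\ex(\varphi)$ and $\xi+\xi'\in2\Z\alpha$, then $s_\alpha(\eta+\xi)$ lies in the class of
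$\eta+\xi'$, which is impossible. Hence $\varphi=0$ by Proposition~\ref{p:rank1}, a contradiction.
\end{proof}

\begin{cor}\label{c:refl}
Let $f\in\cA(X:\tau)$ and $\alpha\in\Delta$. If $\xi\in\ex(f)$ is not integral at $\alpha$, then $\ex(f)$
meets the class of $s_\alpha\xi$.
\end{cor}

\begin{proof}
Apply the proposition and Corollary~\ref{c:glob} to the class of $\xi$.
\end{proof}

\begin{rem}
The conclusion is trivial if $\xi(\alpha^\vee)\in2\Z$. For $N=1$ it therefore holds unless $m_\alpha$ and
$\xi(\alpha^\vee)$ are both odd integers. If $m_\alpha$ is odd, it fails for the constant function, where $\xi=\rho$.
\end{rem}

\section{Singular hyperplanes}\label{s:poles}

In this section we locate the poles of the partial Eisenstein integrals, uniformly in $\tau$.

\begin{prop}\label{p:poles}
For each $s\in W$, all singular hyperplanes of $E_{+,s}$ are integral.
\end{prop}

The case $s=1$ is treated first, by comparing infinitesimal characters.

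\begin{lemma}\label{l:poles}
All singular hyperplanes of $E_+$ are integral.
\end{lemma}

\begin{proof}
After replacing $H$ by $vHv^{-1}$, we need only consider the summand $V_\tau^{K_M\cap H}$ of $\oC$; we omit the
index $v$. Let $\Sigma(\fb)$ be the root system of $\fb$. Choose a positive system for the roots that vanish on
$\aq$, with half sum $\rho_M$. The labels $\Lambda$ may be chosen so that $\psi\in\oC[\Lambda]$ generates a
$\fk_M$-module of highest $\bk$-weight $\Lambda-\rho_M$. In an irreducible module of this kind the
$\fk_0^+$-fixed vectors form a line, which is not orthogonal to the highest weight space (\cite{Hel}, Ch.~V, \S4).
Consequently
\begin{equation}\label{e:scalar}
\tau(\exp Z)\psi=e^{(\Lambda-\rho_M)(Z)}\psi\quad\text{if $Z\in\bk$ and $\exp Z$ normalizes $\fk_0^+$.}
\end{equation}

{\em Step 1. If $\Gamma_\mu$ has a non-zero component from $\oC[\Lambda]$ to $\oC[\Lambda']$, then
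$\Lambda'-\mu-\Lambda\in2\Z\Sigma(\fb)$.} Let $Z=Z_{\rm k}+iZ_{\rm q}\in\bk+i\aq$ satisfy $e^{2\beta(Z)}=1$ for all
$\beta\in\Sigma(\fb)$, and put $m=\exp Z_{\rm k}$. Then $\Ad(m^2)=e^{-2i\ad Z_{\rm q}}$ is trivial on $\fk_M$ and
acts on each $\fg_\alpha$ by a sign $\varepsilon_\alpha$. Since $\sigma\theta(m)=m^{-1}$, the map $\Ad(m)$
preserves $\fk_0^\pm$ and sends $\fk_\alpha^\varepsilon$ to $\fk_\alpha^{\varepsilon\varepsilon_\alpha}$. Translation by
$iZ_{\rm q}$ multiplies $e^{2\alpha}$ by $\varepsilon_\alpha$. It follows that
$\phi(x)\mapsto\tau(m)\phi(x+iZ_{\rm q})$ commutes with \eqref{e:rad} on $\aq^++i\aq$. For generic $\xi$ and
$\psi\in\oC[\Lambda]$, this map multiplies the series $E_+(\xi)\psi$ by $e^{(\Lambda-\rho_M+\xi-\rho)(Z)}$, because
by \eqref{e:scalar} it does so for the first term. Comparing the other terms we find
$e^{(\Lambda'-\mu-\Lambda)(Z)}=1$. As this holds for all such $Z$, the claim follows by duality of lattices.

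{\em Step 2.} Let $\xi$ be a generic point of a singular hyperplane of $E_+\psi$, with $\psi\in\oC[\Lambda]$. The
leading Laurent coefficient at $\xi$ is a non-zero eigenfunction for the character given by $\nu=\Lambda+\xi$.
Since $\Gamma_0=I$, its leading exponents have the form $\xi-\rho-\mu$ with $\mu\ne0$. Choose one, and let its
coefficient have a non-zero component in $\oC[\Lambda']$. By \cite{BS}, proofs of Lemmas 5.5 and 5.6, we have
$\Lambda'+\xi-\mu=w\nu$ for some $w$ in the Weyl group of $\Sigma(\fb)$. By Step 1 and (R), $w$ is a product of
reflections in indivisible roots $\beta$ with $\nu(\beta^\vee)\in2\Z$. As $\mu\ne0$, one such $\beta$ restricts on
$\aq$ to $j\alpha$, with $\alpha\in\Sigma_0$ and $j\in\{1,2\}$. The integral hyperplanes form a locally finite
family, so it suffices to show that $\xi$ is integral at $\alpha$.

{\em Step 3.} If $\theta\beta=-\beta$, then $\xi(\alpha^\vee)=j\nu(\beta^\vee)\in2\Z$. Assume therefore that
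$\theta\beta\ne-\beta$. Choose a root vector $x$ for $\beta$ in an $\mathfrak{sl}_2$-triple with neutral element
$\beta^\vee$, as is possible in the dual Riemannian form of $\fg$. Let $\fm_1$ be the centralizer of $\aq$. Then
$[\fb,\fm_1\cap\fp]\subset[\fm_1,\fm_1]\cap\aq=0$. The vector $[x,\theta x]$ lies in $(\fm_1\cap\fp)_\C$ and has the
non-zero weight $\beta+\theta\beta$, so it vanishes. By $\mathfrak{sl}_2$-theory $\theta\beta(\beta^\vee)\ge0$; hence this
number is $0$ or $1$. From $\beta-\theta\beta=2j\alpha$ we obtain
$$l\beta^\vee=\alpha^\vee+Z',\qquad Z'\in i\bk,\quad l\in\{2j,4j\}.$$
As $l$ is even, $y=\exp(-\pi iZ')$ is a lift for $\alpha$. Next, $\rho_M+\rho_\alpha$ is the half sum, with
multiplicities, of a positive system for the roots of $\fb$ that vanish on $\ker\alpha$. It therefore takes an
integer value on $\beta^\vee$, and $(\nu-\rho_M-\rho_\alpha)(l\beta^\vee)\in2\Z$. Together with \eqref{e:scalar} this gives
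$$\tau(y)\psi=e^{-\pi i(\Lambda-\rho_M)(Z')}\psi=e^{\pi i(\xi(\alpha^\vee)-m_\alpha)}\psi .$$
Now apply Lemma~\ref{l:lift}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:poles}]
Suppose that a non-integral root hyperplane $\cH$ is singular for some $E_{+,s}$. Let $k\ge1$ be the highest order
of the poles of the $E_{+,s}$ along $\cH$, and let $\xi\in\cH$ be generic. Then $\xi$ is integral at no root, and by (R)
the classes of the $s\xi$ are distinct. Take a Laurent functional $\cL$ at $\xi$ that extracts the coefficient of order $-k$
along $\cH$, applied to a vector in $\oC$, such that $\cL[E_{+,s}]\neq0$ for some $s$. By Lemma~\ref{l:poles} we have
$\cL[E_+]=0$. So $\ex(\cL[E^\circ])$ meets the class of $s\xi$ but not that of $\xi$. This contradicts
Corollary~\ref{c:refl}, applied along an expression of $s$ in simple reflections.
\end{proof}

\section{The pointwise vanishing theorem}\label{s:main}

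Let $Q$ be standard and $\lambda\in\aQd$. A $W_Q$-stable finite union of classes $C$ will be called
{\em $Q$-regular} if no point of $C$ is integral at a root in $\Sigma_0\setminus\Sigma_Q$, and $sC\cap C=\emptyset$
for all $s\in W\setminus W_Q$. We put $S=C\cap(\lambda+\saQd)$.

The basic example is $C=W_Q\xi+2\Z\Sigma$ with $\lambda=\xi|_{\aQ}$. Then $S=W_Q\xi+2\Z\Sigma_Q$, and by (R) the set $C$ is
$Q$-regular as soon as $\xi$ is not integral at any root in $\Sigma_0\setminus\Sigma_Q$. Larger sets $C$ will be needed
for families.

\begin{defi}\label{d:space}
Let $C$ be $Q$-regular. We denote by $\cA_{C,\lambda}$ the space of $f\in\cA(X_+:\tau)$ with $\ex(f)\subset WC$ such that
\begin{enumerate}
\item[(a)] $\ex(f_{sC})\subset s(\lambda+\saQd)-\N\Delta$ for all $s\in W$;
\item[(b)] $f_{sC\cup s_\alpha sC}$ is global along $P_\alpha$, for all $s\in W$ and $\alpha\in\Delta$ with $s^{-1}\alpha\notin\Sigma_Q$.
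\end{enumerate}
We denote by $\cA^Q_{C,\lambda}$ the space of tuples $(\varphi_v)_{v\in\QW}$ with $\varphi_v\in\cA(X_{1Q,v,+}:\tau)$ and
$\ex(\varphi_v)\subset S$. For $f\in\cA_{C,\lambda}$, $m\in X_{Q,v,+}$ and $a\in A_{Q\rm q}$ we put
$$c_Q(f)_v(ma)=a^\lambda\,q_{\lambda-\rho_Q}(Q,v\,|\,f_C,\log a,m),$$
where $q_{\lambda-\rho_Q}$ is the coefficient of $a^{\lambda-\rho_Q}$ in the expansion along $(Q,v)$.
\end{defi}

By Corollary~\ref{c:glob}, condition (b) holds for all $f\in\cA(X:\tau)$. By (F1), $c_Q(f)=0$ means that $\ex(f)\cap S=\emptyset$.

\begin{thm}[Pointwise vanishing theorem]\label{t:main}
Let $C$ be $Q$-regular. Then
$$c_Q:\ \cA_{C,\lambda}\longrightarrow\cA^Q_{C,\lambda}$$
is a linear isomorphism. In particular, if $f\in\cA_{C,\lambda}$ and $\lambda-\rho_Q\notin\Exp(Q,v\,|\,f)$ for all $v\in\QW$,
then $f=0$. The inverse is given, for Laurent functionals $\cL$ supported in $S$, by
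\begin{equation}\label{e:inv}
\cL[E^Q_+]\longmapsto F(\cL):=\sum_{s\in W^Q}\cL[E_{+,s}].
\end{equation}
Finally, $f\in\cA_{C,\lambda}$ extends smoothly to $X$ if and only if each $c_Q(f)_v$ extends smoothly to $X_{1Q,v}$.
\end{thm}

By \eqref{e:inv} and \eqref{e:ex}, every $f\in\cA_{C,\lambda}$ has $\ex(f)\subset WS-2\N\Delta$. In the basic example,
$\cA_{C,\lambda}$ is therefore the space of the introduction. The proof of the theorem rests on two lemmas.

\begin{lemma}\label{l:chain}
Let $g\in\cA(X_+:\tau)$ have $\ex(g)\subset WC$ and satisfy (b). If $g_{sC}=0$ for one $s\in W$, then $g=0$.
\end{lemma}

\begin{proof}
It suffices to show that $g_{sC}=0$ implies $g_{s_\alpha sC}=0$, for $\alpha\in\Delta$. If $s^{-1}\alpha\in\Sigma_Q$, then
$s_\alpha sC=sC$. Otherwise Proposition~\ref{p:refl} applies to $sC$, since $C$ is $Q$-regular.
\end{proof}

\begin{lemma}\label{l:ind}
Let $\cL_t$, $t\in W_Q$, be Laurent functionals supported at points of $\lambda+\saQd$ that are not integral at any root in
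$\Sigma_0\setminus\Sigma_Q$. If $\sum_t\cL_t[E^Q_{+,t}]=0$, then $\sum_t\cL_t[E_{+,st}]=0$ for all $s\in W^Q$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:poles}, near each point of the supports the poles of all functions involved are cleared by a product
$\pi$ of factors from $\Sigma_Q$. Such a product is constant in the direction of $\aQd$. We expand the differential operators
that represent the $\cL_t$ on $\pi^{-1}\cO$ in terms of a basis $u_i$ of the constant coefficient operators on $\aQd$. This
gives finitely many $\Sigma_Q$-Laurent functionals $\cL_{t,i}$ on $\saQd$ such that, for each of our functions $\phi$,
$$\cL_t[\phi]=\sum_iu_i\big(\nu\mapsto\cL_{t,i}[\phi(\,\cdot+\nu)]\big)(\lambda),$$
where the functions of $\nu$ are holomorphic near $\lambda$. The functions $u_i(\nu\mapsto a^\nu)(\lambda)$ on $A_{Q\rm q}$ are
linearly independent. By (F4) the hypothesis thus implies $\sum_t\cL_{t,i}[E^Q_{+,t}]=0$ for each $i$. Apply (F5), then $u_i$, and sum over $i$.
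\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Define $F(\cL)$ by \eqref{e:inv} for every $\cL$ supported in $C$. By \eqref{e:ex} we have $F(\cL)_{sC}=\cL[E_{+,s}]$ for
$s\in W^Q$. If $s\in W^Q$ and $s^{-1}\alpha\notin\Sigma_Q$, then $s_\alpha s\in W^Q$ (\cite{BS}, Lemma 14.7). Hence $F(\cL)$
satisfies (b), by (F3). If $\cL$ is supported in $S$, then (a) holds as well, and $c_Q(F(\cL))=\cL[E^Q_+]$ by (F4). By
Lemma~\ref{l:plus} for the spaces $X_{1Q,v}$, these tuples $\cL[E_+^Q]$ are exactly the elements of $\cA^Q_{C,\lambda}$. By
Lemma~\ref{l:ind}, $\cL[E^Q_+]=0$ implies $F(\cL)=0$. To obtain the isomorphism, it remains to show that each
$f\in\cA_{C,\lambda}$ equals $F(\cL)$ for some $\cL$ supported in $S$.

By Lemma~\ref{l:plus} and (a) we have $f_C=\cL[E_+]$, with $\cL=\sum_\mu\cL^\mu$ a finite sum over $\mu\in\N\Delta_r(Q)$ and
$\cL^\mu$ supported in $C\cap(\lambda-\mu+\saQd)$. Lemma~\ref{l:chain}, applied to $f-F(\cL)$, gives $f=\sum_\mu F(\cL^\mu)$. We
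omit the vanishing terms. Let $\mu$ be maximal among the remaining indices; we must show that $\mu=0$.

For this we use (a) at the longest element $s_0$ of $W^Q$. There is a standard $Q'$ with $s_0\aQ=\fa_{Q'\rm q}$ and
$s_0\Delta_r(Q)=-\Delta_r(Q')$. The function $g^\mu=\cL^\mu[E_{+,s_0}]$ is non-zero by Lemma~\ref{l:chain}. It equals $\cL'[E_+]$, where
$$\cL'[\phi]=\cL^\mu[\phi(s_0\,\cdot\,)\,C^\circ(s_0:\cdot\,)]$$
is a Laurent functional supported in $s_0({\rm supp}\,\cL^\mu)$. Lemma~\ref{l:ind} for $Q'$ shows that $\cL'[E_+^{Q'}]\ne0$. Hence
some $\xi\in\ex(g^\mu)$ restricts to $s_0(\lambda-\mu)$ on $\fa_{Q'\rm q}$. For another index $\mu'$, the elements of $\ex(g^{\mu'})$
restrict into $s_0(\lambda-\mu'+\N\Delta_r(Q))$, so by maximality $\xi$ is not among them. Thus $\xi\in\ex(f_{s_0C})$. Now (a)
gives $-\mu\in\N\Delta_r(Q)$, and $\mu=0$.

We turn to the last assertion. If $f$ is smooth on $X$, then $f_C$ is global along $Q$ by Corollary~\ref{c:glob}. Conversely, let
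$f=F(\cL)$, with $\cL$ supported in $S$, and assume that $\cL[E^Q_+]$ is smooth. By Proposition~\ref{p:smooth} for the spaces $X_{1Q,v}$,
$$\cL[E^Q_+]=\sum_{t\in W_Q}\cL''[E^Q_{+,t}]$$
for some $\cL''$. The set $S$ is stable under $W_Q$ and $2\Z\Sigma_Q$. The part of $\cL''$ supported outside $S$ therefore contributes
only exponents outside $S$, and may be omitted. Lemma~\ref{l:ind} gives $\cL[E_{+,s}]=\sum_t\cL''[E_{+,st}]$ for $s\in W^Q$. Summing
over $s$ we find $f=\cL''[E^\circ]$, which is smooth on $X$.
\end{proof}

\section{Analytic families}\label{s:fam}

Let $Q$ be standard, $Y\subset\saQd$ finite, and $\Omega\subset\aQd$ any non-empty connected open set. Let $f$ belong to the space
$C^{\rm ep}_{Q,Y}(X_+:\tau:\Omega)$ of \cite{BS}, Def.~7.1. Thus $\ex(f_\lambda)\subset W(\lambda+Y)-\N\Delta$, and the expansions depend
holomorphically on $\lambda$. We make two assumptions.
\begin{enumerate}
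\item[(i)] Each $f_\lambda$ is $\omega$-finite.
\item[(ii)] If $s\in W$, $\alpha\in\Delta$ and $s^{-1}\alpha\notin\Sigma_Q$, then $f$ is $[s]$-global along $(P_\alpha,v)$ for all $v$
(\cite{BS}, Def.~8.4). That is, the coefficients belonging to $W_\alpha sW_Q$ extend smoothly, for $\lambda$ in a dense open subset of $\Omega$.
\end{enumerate}
Both hold for the families of \cite{BS}, Thm.~9.10; see \cite{BS}, Lemma 9.7. Let $q(\lambda)$ be the tuple of coefficients
$q_{[1],0}(Q,v\,|\,f)(\lambda)$, $v\in\QW$, of $a^{\lambda-\rho_Q}$ in the expansion of the family along $Q$, viewed as functions on
$X_{1Q,v,+}$. It is holomorphic on $\Omega$ (\cite{BS}, Thm.~7.7). Put
$$\Omega_{\rm reg}=\{\lambda\in\Omega\mid N(\lambda+\eta)(\alpha^\vee)\notin\Z\ \text{ for all }\eta\in Y,\ \alpha\in\Sigma_0\setminus\Sigma_Q\}.$$

\begin{thm}\label{t:fam}
There are finitely many holomorphic functions $h_i$ on $\Omega$, and Laurent functionals $\cL_i$ supported in $W_QY+\Z\Sigma_Q$, such that
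\begin{equation}\label{e:fam}
f_\lambda=\sum_ih_i(\lambda)\sum_{s\in W^Q}\cL_i[E_{+,s}(\,\cdot+\lambda)]\qquad(\lambda\in\Omega_{\rm reg}).
\end{equation}
If $q(\lambda)=0$ at a point $\lambda\in\Omega_{\rm reg}$, then $f_\lambda=0$. If $\lambda-\rho_Q\notin\Exp(Q,v\,|\,f_\lambda)$ for all $v\in\QW$
and all $\lambda$ in a non-empty open subset of $\Omega$, then $f=0$.
\end{thm}

\begin{proof}
Put $C(\lambda)=\lambda+W_QY+\Z\Sigma$. For $\lambda\in\Omega_{\rm reg}$ it contains no point that is integral at a root outside $\Sigma_Q$. By
\cite{BS}, Lemmas 6.3 and 6.5, there is a dense open set $\Omega_0\subset\Omega_{\rm reg}$ on which the following hold. The sets $sC(\lambda)$ are
disjoint for different cosets $sW_Q$. Their restrictions to $\ker\alpha$, $\alpha\in\Delta$, are disjoint for different double cosets $W_\alpha sW_Q$.
Their restrictions to $\aQ$ do not contain $\lambda$ unless $s\in W_Q$. We may also assume that the extensions in (ii) exist on $\Omega_0$.

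For $\lambda\in\Omega_0$ it follows that $C(\lambda)$ is $Q$-regular, that $f_\lambda\in\cA_{C(\lambda),\lambda}$, and that
$c_Q(f_\lambda)=a^\lambda q(\lambda)$. By Theorem~\ref{t:main} and (F4), $q(\lambda)$ then lies in the space of all $\cL[E^Q_+]$ with $\cL$ supported in
$W_QY+\Z\Sigma_Q$. This space has countable dimension. By Baire's theorem and analytic continuation, $q(\Omega)$ lies in a finite dimensional subspace
of it. Hence $q(\lambda)=\sum_ih_i(\lambda)\cL_i[E^Q_+]$, with the $h_i$ holomorphic and the $\cL_i[E_+^Q]$ linearly independent.

Formula \eqref{e:inv} now gives \eqref{e:fam} on $\Omega_0$. By Proposition~\ref{p:poles} the right-hand side is holomorphic on $\Omega_{\rm reg}$, as in
the proof of Lemma~\ref{l:ind}, so the identity holds there. If $q(\lambda)=0$, then all $h_i(\lambda)$ vanish, which proves the second assertion. Under
the last hypothesis, $q$ vanishes on a non-empty open subset of $\Omega_0$. Then all $h_i$ are zero, and $f=0$ by continuity.
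\end{proof}

\section{Necessity of the condition}\label{s:sharp}

Assume that $N=1$. The following converse shows that non-integrality is necessary and sufficient for $c_Q$ and $c_{\bar Q}$ to be injective at all
points of a class. Here $\tau$ is the trivial representation.

\begin{thm}\label{t:sharp}
Let $\xi$ be integral at some root in $\Sigma_0\setminus\Sigma_Q$. After replacing $Q$ and $P_0$ by their opposites if necessary, there exist
$\xi'\in\xi+2\Z\Sigma$ and a non-zero $f\in\cA(X:1)$ such that
$$\ex(f)\subset W\xi'-2\N\Delta,\qquad\ex(f)\cap(W_Q\xi'+2\Z\Sigma_Q)=\emptyset .$$
\end{thm}

\begin{proof}
Suppose first that $\xi(\alpha^\vee)\in2\Z$ for some indivisible $\alpha\in\Sigma(Q)$. Take $f=\cL[E^\circ]\ne0$ with $\cL$ supported at $\xi$, and put
$\xi'=\xi+2k\alpha$ with $k$ a large integer. Then
$$\xi=\xi'-2k\alpha=s_\alpha\xi'+(2k+\xi(\alpha^\vee))\alpha .$$
Using the first expression if $w\alpha>0$ and the second if $w\alpha<0$, we see that $w\xi\in W\xi'-2\N\Delta$ for all $w\in W$. This gives the inclusion.
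The intersection is empty because, for large $k$, no element of $W\xi-2\N\Delta$ agrees with $\xi'$ on $\aQ$.

In the remaining case, (R) shows that the stabilizer of the class of $\xi$ is contained in $W_Q$. Moreover, there is an $\alpha\in\Sigma_0\setminus\Sigma_Q$
for which $m_\alpha$ and $\xi(\alpha^\vee)$ are odd. Changing the sign of $\alpha$ if necessary, we find $\xi'\in\xi+2\Z\alpha$ with
$\xi'(\alpha^\vee)=m_\alpha+2m_{2\alpha}$. Passing to the opposite parabolic subgroups if necessary, we may assume $-\alpha\in\Sigma(Q)$. Choose $u\in W$ with
$\beta=u\alpha\in\Delta$, and put $P=P_\beta$. Then $u\xi'=\rho_\beta+\nu_0$ with $\nu_0\in\fa^*_{P{\rm q}\C}$.

Apply Lemma~\ref{l:plus} and Proposition~\ref{p:smooth} to the constant function $1$ on the spaces $X_{P,v}$. This gives
$1=\cL_1[E^P_+]=\sum_{t\in W_P}\cL_2[E^P_{+,t}]$, with $\cL_1$ supported in $\rho_\beta-2\N\beta$. By (F5),
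$$g_\nu:=\sum_{s\in W^P}\cL_1[E_{+,s}(\,\cdot+\nu)]=\cL_2[E^\circ(\,\cdot+\nu)].$$
Thus $g$ is a meromorphic family of smooth functions on $X$, and it is non-zero by (F4). Let $f\ne0$ be obtained from $g$ by a Laurent functional at $\nu_0$.
A composition of Laurent functionals is again a Laurent functional (see \cite{BS}, proof of Lemma 11.7). Hence $f\in\cA(X:1)$. Since $s\beta>0$ for $s\in W^P$,
we obtain from \eqref{e:ex} that
$$\ex(f)\subset\{w\xi'\mid w\in W,\ w\alpha>0\}-2\N\Delta .$$
No $w\in W_Q$ has $w\alpha>0$. As the stabilizer of the class of $\xi'$ lies in $W_Q$, the set on the right does not meet $W_Q\xi'+2\Z\Sigma$.
\end{proof}

\section{Appendix: operators with quadratic relations}

The following lemma is an elementary piece of the representation theory of the affine Hecke algebra of rank one.

\begin{lemma}\label{l:app}
Let $T,T'$ be operators on a finite dimensional complex vector space with
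$$(T-1)(T-a)=0,\qquad(T'-1)(T'-b)=0,\qquad ab\ne0 .$$
Let $\Theta\subset\C$. Assume that there is a non-zero vector which, both for $TT'$ and for $T'T$, is a sum of generalized eigenvectors with eigenvalues in $\Theta$.
Then $cc'=ab$ for some $c,c'\in\Theta$, or $\Theta$ meets $\{1,a,b,ab\}$.
\end{lemma}

\begin{proof}
Assume that the first alternative fails. From $aT^{-1}=1+a-T$ and $bT'^{-1}=1+b-T'$ we obtain
$$TT'+ab(TT')^{-1}=T'T+ab(T'T)^{-1}.$$
This operator preserves the space of vectors with the stated property, so it has an eigenvector $x$ in that space. Then $TT'$ and $T'T$ satisfy the same quadratic
equation on $x$, with roots of product $ab$. Exactly one root $c$ lies in $\Theta$, and it is simple. Hence $TT'x=T'Tx=cx$.

The span of $x$ and $Tx=cT'^{-1}x$ is invariant under $T$ and $T'$, and $TT'$ acts on it as the scalar $c$. If it had dimension two, then $T$ and $T'$ would not be
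scalar on it, so their determinants would be $a$ and $b$. This would give $c^2=ab$, which was excluded. Thus $x$ is an eigenvector of both $T$ and $T'$, and
$c\in\{1,a,b,ab\}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} E.P. van den Ban, Eisenstein integrals and induction of relations, arXiv:math/0304188.
\bibitem{BSexp} E.P. van den Ban and H. Schlichtkrull, Expansions for Eisenstein integrals on semisimple symmetric spaces, Ark. Mat. 35 (1997), 59--86.
\bibitem{BS} E.P. van den Ban and H. Schlichtkrull, Analytic families of eigenfunctions on a reductive symmetric space, Represent. Theory 5 (2001), 615--712; arXiv:math/0104050.
\bibitem{BSpl} E.P. van den Ban and H. Schlichtkrull, The Plancherel decomposition for a reductive symmetric space I. Spherical functions, Invent. Math. 161 (2005), 453--566.
\bibitem{BSpw} E.P. van den Ban and H. Schlichtkrull, A Paley--Wiener theorem for reductive symmetric spaces, Ann. of Math. 164 (2006), 879--909.
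\bibitem{HO} G.J. Heckman and E.M. Opdam, Root systems and hypergeometric functions I, Compositio Math. 64 (1987), 329--352.
\bibitem{Hel} S. Helgason, Groups and Geometric Analysis, Academic Press, 1984.
\bibitem{Hum} J.E. Humphreys, Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$, Amer. Math. Soc., 2008.
\bibitem{K6} M. Kashiwara, A. Kowata, K. Minemura, K. Okamoto, T. Oshima and M. Tanaka, Eigenfunctions of invariant differential operators on a symmetric space, Ann. of Math. 107 (1978), 1--39.
\bibitem{KKOS} B. Kr\"otz, J.J. Kuit, E.M. Opdam and H. Schlichtkrull, The infinitesimal characters of discrete series for real spherical spaces, Geom. Funct. Anal. 30 (2020), 804--857.
\bibitem{Op} E.M. Opdam, Lectures on Dunkl operators, arXiv:math/9812007.
\bibitem{OS} T. Oshima and J. Sekiguchi, Eigenspaces of invariant differential operators on an affine symmetric space, Invent. Math. 57 (1980), 1--81.
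\bibitem{Sou} S. Souaifi, Fonctions $\mathbb D(G/H)$-finies sur un espace sym\'etrique r\'eductif, J. Funct. Anal. 195 (2002), 371--443.
\bibitem{SV} B. Speh and D.A. Vogan, Reducibility of generalized principal series representations, Acta Math. 145 (1980), 227--299.
\end{thebibliography}
\end{document}
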